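\documentclass[notitlepage,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{A Short Proof of the Revenue Guarantee of Sort-Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hafalir, Ravi, and Sayedi showed that Sort-Cut, their auction for bidders with budget constraints, earns at least as much in every refined equilibrium as under truthful bidding. We give a short proof of this theorem. The quantity sold is a single integral that is visibly monotone in all budgets and values, and one inequality shows that every profitable lie strictly raises the revenue. We also obtain their comparison with the market clearing price, and their near Pareto optimality theorem, whose statement we correct in a boundary case.

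\textbf{Keywords:} Multi-Unit Auctions, Budget Constraints, Revenue Monotonicity
\end{abstract}

\section{Introduction}

Consider a search engine with a day's supply of clicks to sell. Each advertiser tells it what a click is worth to her and how much she can spend, and either number may be false. The search engine would like to know that such misreports will not cost it money.\medskip

Hafalir, Ravi, and Sayedi (2009), henceforth HRS, designed the \emph{Sort-Cut} mechanism to give this assurance. Their main theorem says that its revenue in any refined equilibrium is at least its revenue under truthful bidding. Their proof follows a deviating bidder as she moves among the roles of loser, partial winner, and full winner. It goes through these transitions once to show that revenue is monotone in budgets, again for values, and again for a bidder who overstates her budget while understating her value. Two more such analyses show that understating does not pay.\medskip

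In this paper, we replace all five case analyses with two observations. The first is that the money spent at prices below any given level has a closed form. Integrating over levels gives a formula for the quantity sold that mentions neither the ranking of the bidders nor their roles, and monotonicity can be read off from it. The second is that a bidder's utility is at most a nondecreasing function of the revenue, with equality when she is truthful. She can therefore gain from a lie only by raising the revenue.\medskip

The idea behind both observations is to exchange the roles of money and goods. Think of the auctioneer as buying $c$ dollars and paying for them in units of the good. A bidder with budget $b_i$ and value $v_i$ offers $b_i$ dollars at $1/v_i$ units each. For fixed $c$, Sort-Cut is the Vickrey auction for this purchase, and the mechanism then adjusts $c$ until the bill equals the supply. This picture only motivates the proofs, which use no outside result beyond elementary integration.\medskip

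Section 2 describes the mechanism and proves the formula. Section 3 proves the main theorem (Theorem \ref{thm:rev}), which rests on Propositions \ref{prop:formula}--\ref{prop:lie} alone, and then turns to efficiency. Section 4 treats the market clearing price, and Section 5 concludes. Our three theorems carry the same numbers as in HRS.

\subparagraph{Related Literature}

The model goes back to Borgs et al. (2005). Dobzinski et al. (2012) show that with private budgets no deterministic auction without positive transfers is individually rational, truthful, and Pareto optimal. Bhattacharya et al. (2010) prove that understating a budget does not pay in the adaptive clinching auction, which is a different mechanism from the one studied here.\medskip

The closest work is HRS, whose journal version is Hafalir et al. (2012).\footnote{All statement numbers and comments on HRS refer to the arXiv text.} We know of no proof of their theorems other than their own. We keep their way of deducing Theorem \ref{thm:rev} from facts about monotonicity and deviations; what is new is how those facts are proved. The deviations in Theorem \ref{thm:eff} and the argument of Section 4 are also adapted from theirs.\medskip

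Our tools have well-known antecedents. For a fixed revenue, the inequality in Proposition \ref{prop:lie} is the truthfulness argument of Vickrey (1961). Integration over price levels is standard; in particular, Janson and Sorkin (2013) use it to express the total Vickrey--Clarke--Groves (VCG) payment for a basis of a matroid. Proposition \ref{prop:formula} is an analogue of their formula in which each seller offers a divisible quantity. VCG revenue is known to be monotone in matroid markets (Dughmi et al. 2009), but it fails to be monotone even in matching markets (Hartline 2026).

\section{The Model and Sort-Cut}

An auctioneer offers $m>0$ divisible units to $n$ bidders. Bidder $i$ has a true budget $b_i^T>0$ and a true value $v_i^T$ per unit. If she receives $q$ units and pays $p$, her utility is $qv_i^T-p$ when $p\le b_i^T$ and $-C$ otherwise, where $0<C\le\infty$. She announces a budget $b_i>0$ and a value $v_i$. The mechanism has a fixed floor price $\varepsilon>0$, and all values, true or announced, are at least $\varepsilon$.\footnote{This is implicit in HRS, whose pricing function is nonincreasing and ends at $\varepsilon$.} An \emph{ex-post Nash equilibrium} is a profile $(\mathbf b,\mathbf v)$ of announcements at which no bidder gains by changing her own. We write $z^+=\max\{z,0\}$.

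\begin{definition}
Rank the bidders from the highest announced value to the lowest, with ties broken in any way. Let $A_i$ be the total announced budget ahead of $i$, and let $B=\sum_i b_i$. The \emph{pricing function} $\alpha$ equals $v_i$ on $(A_i,A_i+b_i]$ and $\varepsilon$ on $(B,\infty)$. A \emph{cut} $c\in[0,B]$ collects $c$ dollars from the top of the ranking, so that $i$ pays
\[
p_i=\min\{b_i,(c-A_i)^+\}.
\]
Bidders with $p_i=0$ are \emph{losers} and receive $x_i=0$ units. The others are \emph{winners} and receive
\begin{equation}\label{eq:def}
x_i=\int_{c+b_i-p_i}^{c+b_i}\frac{dy}{\alpha(y)}
\end{equation}
units. The last winner $j$ is the \emph{partial winner}, with unused budget $s=b_j-p_j\ge0$. Those ahead of her are \emph{full winners}. The quantity sold is $X(c)=\sum_i x_i$.
\end{definition}

In other words, a full winner spends her budget at the prices that $\alpha$ lists from $c$ onward, and the partial winner spends $b_j-s$ at the prices listed from $c+s$ onward.

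\begin{definition}
\emph{Sort-Cut} uses the largest cut $c\in[0,B]$ with $X(c)\le m$. This cut is its revenue, denoted by $R^S(\mathbf b,\mathbf v)$.
\end{definition}

We check below that this cut exists and agrees with that of HRS. First we restate the allocation from the point of view of one bidder. Let $\alpha_{-i}$ be the pricing function of the profile with $i$ removed. It is nonincreasing, does not depend on her announcement, and satisfies
\begin{equation}\label{eq:rank}
\alpha_{-i}\ge v_i\ \text{ on }(0,A_i],\qquad \alpha_{-i}\le v_i\ \text{ on }(A_i,\infty).
\end{equation}
Since $\alpha_{-i}(y)=\alpha(y+b_i)$ for $y>A_i$, shifting (\ref{eq:def}) by $b_i$ gives
\begin{equation}\label{eq:window}
x_i=\int_{W_i}\frac{dy}{\alpha_{-i}(y)},\qquad\text{where }\ W_i=(c-p_i,c]=(c-b_i,c]\cap(A_i,\infty).
\end{equation}
We call $W_i$ the \emph{window} of bidder $i$. A loser's window is empty, so (\ref{eq:window}) holds for every bidder.\medskip

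Let $D(r)=\sum_{k:\,v_k\ge r}b_k$ be the money on offer at price $r$, and let $D_{-i}(r)$ be the same sum without bidder $i$.

\begin{proposition}\label{prop:formula}
For every cut $c$,
\begin{equation}\label{eq:formula}
X(c)=\int_\varepsilon^\infty\min\Big\{c,\ \sum_{i=1}^n\big(c-D_{-i}(r)\big)^+\Big\}\,\frac{dr}{r^2}.
\end{equation}
\end{proposition}

\begin{proof}
For $r>\varepsilon$, we have $\alpha_{-i}(y)<r$ exactly when $y>D_{-i}(r)$. The part of $(c-p_i,c]$ on which this holds has length $\min\{p_i,(c-D_{-i}(r))^+\}$. Substituting $1/\alpha_{-i}(y)=\int_{\alpha_{-i}(y)}^\infty dr/r^2$ in (\ref{eq:window}) and exchanging the integrals, we get
\[
X(c)=\int_\varepsilon^\infty\sum_{i=1}^n\min\big\{p_i,\ (c-D_{-i}(r))^+\big\}\,\frac{dr}{r^2}.
\]
Fix $r$, and note that $c-p_i$ is the total paid by the rivals of $i$.
\begin{itemize}
\item If $D(r)\le c$, all bidders with $v_k\ge r$ pay their whole budgets. So $c-p_i\ge D_{-i}(r)$ for all $i$, and every minimum equals its first entry.
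\item If $D(r)>c$, only bidders with $v_k\ge r$ pay anything. So $c-p_i\le D_{-i}(r)$ for all $i$, and every minimum equals its second entry.
\end{itemize}
Either way, the sum of the minima is the minimum of the two sums. Since $\sum_i p_i=c$, this is (\ref{eq:formula}).
\end{proof}

The minimum in (\ref{eq:formula}) is nondecreasing and $n$-Lipschitz in $c$, and it equals $c$ for $r>\max_k v_k$. Hence $X$ increases continuously and strictly from $X(0)=0$ to $X(B)=B/\varepsilon$. Sort-Cut is therefore well defined, and when $B\ge m\varepsilon$ its cut is the unique solution of $X(c)=m$. This is the definition in HRS, whose standing assumption $\alpha(B)\le B/m$ implies $B\ge m\varepsilon$. When $B<m\varepsilon$, our definition simply sets $c=B$. In particular, all $m$ units are sold whenever $R^S<B$.

\begin{proposition}\label{prop:mono}
Raising announced budgets or values never lowers $R^S$.
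\end{proposition}

\begin{proof}
Such a change weakly raises $B$ and every $D_{-i}(r)$. By (\ref{eq:formula}) it weakly lowers $X(c)$, so a cut that satisfied $X(c)\le m$ still does.
\end{proof}

\section{Truthfulness, Revenue, and Near Pareto Optimality}

\subsection{Truthfulness}

We treat all misreports at once, whatever their direction. Fix the announcements of the rivals of $i$. Her net gain from a dollar spent at position $y>0$ is
\[
g_i(y)=\frac{v_i^T}{\alpha_{-i}(y)}-1 .
\]
Set $g_i(y)=-1$ for $y\le0$. The function $g_i$ is nondecreasing and does not depend on her announcement. By (\ref{eq:window}), her utility is $\int_{W_i}g_i$ whenever $p_i\le b_i^T$.

\begin{proposition}\label{prop:lie}
Given the announcements of her rivals, a truthful bidder has nonnegative utility. Any announcement that gives her strictly more utility than the truth also yields strictly more revenue than the truth.
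\end{proposition}

\begin{proof}
Let
\[
U_i(c)=\int_{c-b_i^T}^{c}g_i(y)^+\,dy .
\]
This function is nonnegative and nondecreasing, because $g_i^+$ is. An announcement that yields revenue $c$ gives her at most $U_i(c)$: either $p_i\le b_i^T$ and $W_i\subseteq(c-b_i^T,c]$, or her utility is $-C$.

Let $c_0$ be the revenue when she is truthful. Her window is then $(c_0-b_i^T,c_0]\cap(A_i,\infty)$, and by (\ref{eq:rank}) we have $g_i\le0$ up to $A_i$ and $g_i\ge0$ beyond it. So the truth gives her exactly $U_i(c_0)$. To do better she needs $U_i(c)>U_i(c_0)$, and hence $c>c_0$.
\end{proof}

By Proposition \ref{prop:mono}, an announcement with $b_i\le b_i^T$ and $v_i\le v_i^T$ yields no more revenue than the truth, so it is never better for the bidder. This is the weak dominance asserted in Propositions 3--5 of HRS. Their Proposition 7 follows from the case $b_i>b_i^T$, $v_i<v_i^T$ of Proposition \ref{prop:lie}.\medskip

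HRS define their refinement by listing the announcements it excludes. Listing those it allows gives the following equivalent form.

\begin{definition}
An ex-post Nash equilibrium is \emph{refined} if each bidder $i$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $b_i\ge b_i^T$ and $v_i\ge v_i^T$;
\item[(ii)] $b_i>b_i^T$ and $v_i<v_i^T$, and, given the other announcements, her utility is strictly higher than if she told the truth.
\end{enumerate}
\end{definition}

\subsection{Revenue}

We can now prove the main theorem.

\begin{theorem}\label{thm:rev}
Every refined equilibrium $(\mathbf b,\mathbf v)$ of Sort-Cut satisfies $R^S(\mathbf b,\mathbf v)\ge R^S(\mathbf b^T,\mathbf v^T)$.
\end{theorem}

\begin{proof}
A bidder who satisfies (ii) has positive utility, so $0<p_i\le b_i^T<b_i$. She is therefore the partial winner, and there is at most one such bidder. If there is one, replace her announcement by the truth. By Proposition \ref{prop:lie}, this lowers the revenue. Now every bidder satisfies (i), so by Proposition \ref{prop:mono} the revenue is still at least $R^S(\mathbf b^T,\mathbf v^T)$.
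\end{proof}

\subsection{Near Pareto Optimality}

The efficiency theorem of HRS says that, in equilibrium, the value announced by the partial winner separates the true values of the full winners from those of the losers. Its proof needs one more consequence of (\ref{eq:formula}), which we use nowhere else.

\begin{proposition}\label{prop:cont}
$R^S$ is continuous in $(\mathbf b,\mathbf v)$.
\end{proposition}

\begin{proof}
See the Appendix.
\end{proof}

Let $\underline v$ be the highest value announced by a bidder with $p_k<b_k$, or $\varepsilon$ if there is no such bidder. Thus $\underline v=v_j$ whenever the partial winner $j$ has unused budget $s>0$.

\begin{theorem}\label{thm:eff}
In an ex-post Nash equilibrium of Sort-Cut with partial winner $j$, a bidder $i\ne j$ is a full winner if $v_i^T>v_j$, and a loser if $v_i^T<\underline v$.
\end{theorem}

\begin{proof}
Let $c$ be the equilibrium revenue. First suppose that a loser $i$ has $v_i^T>v_j$. Choose $w\in(v_j,v_i^T)$ different from all announced values, and let her announce $(\beta,w)$. The budget ahead of her is then $D_{-i}(w)\le A_j<c$. At $\beta=b_i$ the revenue is at least $c$ by Proposition \ref{prop:mono}, so her payment is positive. Her payment is continuous in $\beta$ by Proposition \ref{prop:cont} and tends to $0$ with $\beta$, so for some $\beta$ it lies in $(0,b_i^T]$. On her window $\alpha_{-i}\le w<v_i^T$, so this deviation gives her positive utility, a contradiction.\medskip

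Next suppose that a full winner $i$ has $v_i^T<\underline v$. Then $\varepsilon<\underline v\le v_i$ and $c<D(\underline v)\le B$, so $X(c)=m$. Her equilibrium utility is nonnegative by Proposition \ref{prop:lie}, so $b_i\le b_i^T$. Lowering $v_i$ to $\underline v$ leaves $X(c)$, and hence the revenue, unchanged. Indeed, the minimum in (\ref{eq:formula}) is unaffected for $r\le\underline v$; for $r>\underline v$ it equals $c$ both before and after, because $D(r)\le c$.

Now let her announce $(b_i,w)$ with $w$ just below $\underline v$. The budget ahead of her becomes $A=D(\underline v)-b_i>c-b_i$. As $w\uparrow\underline v$ the revenue tends to $c$, so her utility tends to the integral of $g_i$ over $(c-b_i,c]\cap(A,\infty)$. This is her equilibrium window with the nonempty interval $(c-b_i,\min\{c,A\}]$ removed. On that interval $\alpha_{-i}\ge\underline v>v_i^T$, so $g_i<0$. The deviation is therefore profitable for $w$ close to $\underline v$, again a contradiction.
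\end{proof}

For $s>0$ this is exactly Theorem 2 of HRS. They use the threshold $v_j$ in the second assertion also when $s=0$. The gain $s(v_j-v_i^T)/v_j$ in their proof then vanishes, and the next example shows that the assertion itself can fail.

\begin{example}
Let $m=2$ and $\varepsilon\le1$. Four bidders have budget $1$ each and true values $2,2,1,1$. They announce their true budgets and the values $4,3,1,1$. The cut is $2$, and the first two bidders each buy one unit at price $1$. Bidder $2$ is the partial winner, with $s=0$. Bidder $1$ is a full winner although $v_1^T=2<3=v_2$.

To gain, a deviator would have to pay at most $1$ and reach a price below $1$. By (\ref{eq:window}) this requires a cut $c>3$. Her three rivals would then pay more than $2$ in total, so all of them would win, including one who announces the value $1$. No price paid would exceed $1$, giving $X(c)\ge c>m$, which is impossible. The profile is thus an equilibrium, and it is refined.
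\end{example}

\section{Market Clearing Price Mechanism and Sort-Cut}

The Market Clearing Price Mechanism sells all $m$ units at the price $p^*$ for which $\sum_{k:\,v_k>p^*}b_k\le mp^*\le D(p^*)$. Its revenue is $R^M(\mathbf b,\mathbf v)=mp^*$.

\begin{proposition}\label{prop:mcpm}
At every profile, some winner $i$ of Sort-Cut has $R^S+b_i>R^M$.
\end{proposition}

\begin{proof}
Let $c=R^S>0$, and suppose that $c+b_i\le mp^*$ for every winner $i$. Then $c<mp^*\le B$, so Sort-Cut sells $m$ units. By (\ref{eq:def}), every price paid is $\alpha(y)$ for some $y\le mp^*\le D(p^*)$, and is therefore at least $p^*$. Hence $c\ge mp^*$, a contradiction.
\end{proof}

Applying this at the true profile and using Theorem \ref{thm:rev} gives the last theorem of HRS.

\begin{theorem}
Every refined equilibrium of Sort-Cut has revenue at least $R^M(\mathbf b^T,\mathbf v^T)-\max_i b_i^T$.
\end{theorem}

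\section{Conclusion and Discussion}

The revenue guarantee of Sort-Cut follows from two facts about a fixed cut: higher announcements reduce the quantity needed to raise it, and no announcement serves a bidder better than the truth. The proof of Theorem \ref{thm:rev} uses only conditions (i) and (ii), so the guarantee holds at every profile that satisfies them, in equilibrium or not. Formula (\ref{eq:formula}) also shows that the revenue does not depend on how ties are broken.\medskip

HRS ask about extensions to soft budgets, several slots, and several goods. Viewing Sort-Cut as a purchase of money may help with the first two. With several goods there is no longer one unit in which to pay for the money, and our argument does not apply.

\section{Appendix}

\subsection{Proof of Proposition \ref{prop:cont}}

Let $\Phi(c)$ be the right side of (\ref{eq:formula}), which makes sense for all $c\ge0$. By the remarks after Proposition \ref{prop:formula}, it increases continuously and strictly from $0$ to $\infty$. So $\Phi(\gamma)=m$ for a unique $\gamma>0$, and $R^S=\min\{B,\gamma\}$.

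Fix $c$. Along a convergent sequence of profiles, the integrand converges at every $r$ other than the $n$ limiting values, and it is bounded by $c/r^2$. By dominated convergence, $\Phi(c)$ is continuous in the profile. Hence, for $0<\delta<\gamma$, the inequalities $\Phi(\gamma-\delta)<m<\Phi(\gamma+\delta)$ persist at all nearby profiles. Thus $\gamma$ is continuous in the profile, and so is $R^S$.

\end{document}
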